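# Optimal Platform Growth with Impatient Servers and Limited Credit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-sided platform that starts with little demand must either subsidize its first servers or promise them later revenue. Ekbatani and Caldentey (2026) proved that promises are as good as unlimited subsidies when the platform and its servers share a discount rate and policies depend only on the platform's size. They left the case of impatient servers and limited credit unsolved.

We solve the problem for every server discount rate at least as large as the platform's, for every credit limit, and over all history-dependent policies. The optimal value is given by a finite recursion of scalar differential equations. It is attained by a seniority contract driven by one countdown clock, with a threshold rule for recruitment. We obtain necessary and sufficient conditions for reaching the first best, and sharp bounds on the value of self-financed growth. Policies that depend only on size can earn an arbitrarily small fraction of the optimum. For that restricted class we give a polynomial-time additive approximation scheme.

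## 1. Introduction

A young platform often has too few customers to pay its service providers (servers) what they could earn elsewhere. Without outside money, it can grow only if early servers accept low pay in exchange for a claim on future revenue.

Ekbatani and Caldentey (2026), hereafter EC, study this mechanism in a stochastic growth model in which servers may quit at any time. Their main theorem shows that deferred, seniority-based pay attains the financially unconstrained optimum. The theorem has two restrictions: servers are exactly as patient as the platform, and policies are Markov in the number of servers.

Neither restriction is innocuous. Impatient servers are expensive lenders, so the timing of repayment matters and interacts with recruitment. EC formulate this problem in their Section 7, observe that it is non-convex, and solve a numerical instance. They set history-dependent policies aside as apparently intractable. We show that allowing such policies is what makes an exact solution possible.

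### 1.1 Results and Contributions

Let $r$ be the platform's discount rate and $\beta\ge r$ the servers'. We treat both of EC's financing regimes: instantaneous budget balance, and a credit line $\Theta\ge0$.

1. **An exact solution for the whole range.** Theorem 1 gives the optimal value and an optimal policy for all $\beta\ge r$ and $\Theta\ge 0$. At $\beta=r$, it shows that EC's theorem holds against all history-dependent policies.

2. **Exact conditions for the first best.** For $\beta>r$, budget balance is costless if and only if the first-best path never runs an operating deficit. A credit line restores the first best if and only if it exceeds or equals an explicit level $\Theta^*$, which does not depend on $\beta$.

3. **The shape of optimal growth.** Recruitment follows a threshold rule, pauses can be necessary, and the final size is deterministic. Under budget balance, that size lies between the first-best sizes for the rates $\beta$ and $r$. A platform that can retain earnings reaches its own first-best size whenever it is viable at all.

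4. **Sharp bounds.** Theorem 2 brackets the value of self-financed growth. In particular, such growth is profitable if and only if the first best is profitable at the *servers'* discount rate.

5. **The cost of Markov policies.** For every $\beta>r$, Markov policies can lose almost all of the optimal value. Proposition 1 reduces EC's Markov program to a scalar recursion and approximates it in polynomial time.

### 1.2 Roadmap of Analysis and Results

Section 2 reviews related work. Sections 3 and 4 describe the model and its first best. Section 5 derives the optimal policy and divides its payments among servers. Section 6 gives the bounds and the comparison with Markov policies. Proofs are in Appendix A.

## 2. Literature Review

**Platform Growth.** Lian and van Ryzin (2021) study subsidized growth in an aggregate model. The closest work to ours is EC. The model, the first-best benchmark, the use of seniority, and the idea of aggregating the servers' participation constraints are theirs.

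**Intertemporal Compensation.** Michelacci and Quadrini (2009) show how constrained firms borrow from their workers. In Albuquerque and Hopenhayn (2004), a constrained firm devotes its cash flow to repayment before paying dividends, a feature that our contract shares. Lehrer and Pauzner (1999) and Opp and Zhu (2015) study how unequal patience shapes the timing of payoffs.

**Duality Methods.** Monotone multiplier processes for dynamic constraints appear in He and Pagès (1993), Marcet and Marimon (2019), and Miao and Zhang (2015). Jeon, Koo, and Park (2019) apply them to an agent who is more impatient than the principal. Cvitanić and Karatzas (1993) use a dual choice of discount rate when borrowing costs more than lending. Lemma 1 below is an instance of this method. Our contribution is to solve the dual when growth is itself controlled, to prove its threshold structure, and to implement it with non-negative payments that keep every server on the platform.

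## 3. Model Description

Let $S_t$ be the number of servers, with $S_0=0$, and let $\tau_s$ be the time at which server $s$ joins. At size $k$, candidates arrive at rate $m_k>0$. Customers arrive at a bounded rate $\lambda_k$, with $\lambda_0=0$, pay $p$, and are served instantly. Each server has an outside option paying the flow $c>0$. The revenue and surplus rates are
$$\rho_k=p\lambda_k,\qquad R_k=\rho_k-ck .$$
We assume $\bar R:=\max_k R_k>0$, and write $\delta=\beta-r$. In EC's notation, $\beta=\tilde r$ and $c=rw$.

A *policy* consists of a predictable admission intensity $\mu_t\in[0,m_{S_{t-}}]$ and payment rates $x_s(t)\ge0$ for $t\ge\tau_s$. Both may depend on the whole history and on randomization; the filtration satisfies the usual conditions. A fee $f_s$ per job with assignment probability $q_s$ corresponds to $x_s=\lambda_k f_sq_s$. Put $x(t)=\sum_s x_s(t)$, and require $\mathbb E\int_0^\infty e^{-rt}(S_t+x(t))\,dt<\infty$. The platform's cash flow and payoff are
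$$d_t=\rho_{S_t}-x(t),\qquad J=\mathbb E\int_0^\infty e^{-rt}d_t\,dt .$$

No server may ever prefer to quit. This is *dynamic individual rationality*:
$$\mathbb E\int_\sigma^\infty e^{-\beta t}\big(x_s(t)-c\big)\,dt\ge0\quad\text{for all } s \text{ and all stopping times }\sigma\ge\tau_s. \tag{DIR}$$
Stopping times may be infinite, so (DIR) constrains conditional continuation values. The platform also faces either *budget balance* or a *credit line*:
$$d_t\ge0\quad\text{for all }t, \tag{BB}$$
$$\mathbb E\int_0^\sigma e^{-rt}d_t\,dt\ge-\Theta\quad\text{for all stopping times }\sigma. \tag{CL}$$
The optimal values are denoted $J^{BB}$ and $J^{CL}(\Theta)$.

**Model Discussion.** A policy is *Markov* if its rates depend only on the current size and its maximum size is finite. EC impose (CL) at the times $\tau_k$. For Markov policies the two versions are equivalent (Appendix A.7). Like their constraint, ours lets the platform retain earnings and pool them across random outcomes, so (CL) with $\Theta=0$ is weaker than (BB). We do not need their assumption that $\lambda_k$ is monotone.

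## 4. The First-Best Solution

For $b>0$, let $U_k(b)$ be the largest value of $\mathbb E\int_0^\infty e^{-bt}R_{S_t}dt$ over admission policies starting from size $k$. Since $R_k\to-\infty$, this is a finite optimal stopping problem, and
$$bU_k(b)=R_k+m_k\big(U_{k+1}(b)-U_k(b)\big)^+ . \tag{1}$$
It is optimal to recruit at full speed up to
$$\hat S(b)=\min\{k:\ bU_{k+1}(b)\le R_k\}.$$
Along this path $U_k(b)$ increases from $U_0(b)\ge0$. Write $\hat J=U_0(r)$ and $\hat S=\hat S(r)$. EC's Theorem 1, together with their Proposition 1, states that *if $\beta=r$, some Markov policy satisfying (DIR) and (BB) earns $\hat J$.*

Paying every server exactly $c$ along the first-best path also earns $\hat J$. The credit that this requires is
$$\Theta^*=\max_{0\le k\le\hat S}\Big\{-\sum_{j<k}\frac{\hat\alpha_jR_j}{r+m_j}\Big\},\qquad \hat\alpha_j=\prod_{i<j}\frac{m_i}{r+m_i}.$$

## 5. Optimal Growth Trajectory

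We first bound the payoff using a process $Y_t$, the shadow price of cash.

**Lemma 1.** *Consider a policy satisfying (DIR). Let $Y$ be bounded, positive, adapted and right-continuous, with $Y_0$ deterministic and $e^{\delta t}Y_t$ non-decreasing. Put $B(Y)=\mathbb E\int_0^\infty e^{-rt}Y_tR_{S_t}dt$.*

*(i) If (BB) holds and $Y_t\ge1$ for almost every $t$ with $d_t>0$, then $J\le B(Y)$.*

*(ii) If (CL) holds and $Y\ge1$ is non-increasing, then $J\le B(Y)+(Y_0-1)\Theta$.*

Taking $Y\equiv1$ gives $J\le\hat J$ for every feasible policy. Together with EC's theorem, this settles $\beta=r$. The constructions that follow assume $\delta>0$.

### 5.1 Optimal Policy

Set
$$N=\min\{k\ge0:U_{k+1}(\beta)\le0\}\ \text{ under (BB)},\qquad N=\max\{k:R_k\ge0\}\ \text{ under (CL)}.$$
In both cases $R_N\ge0$. Starting from $W_{N+1}\equiv0$, we define functions $W_N,\dots,W_0$ on $[1,\infty)$. Given $W_{k+1}$, let
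$$\Phi_k(y,v)=yR_k+m_k\big(W_{k+1}(y)-v\big)^+-rv,$$
$$H_k(y)=\max\Big\{\frac{yR_k}{r},\ \frac{yR_k+m_kW_{k+1}(y)}{r+m_k}\Big\}.$$
The function $\Phi_k(y,\cdot)$ is strictly decreasing and vanishes at $H_k(y)$. Let $y_k$ be the smallest minimizer of $H_k$, with $y_k=\infty$ if there is none. On $[y_k,\infty)$, let $W_k$ solve
$$\delta y\,W_k'(y)=\Phi_k\big(y,W_k(y)\big),\qquad W_k(y_k)=H_k(y_k). \tag{2}$$
On $[1,y_k)$, let
$$W_k(y)=H_k(y_k)\ \text{ under (BB)},\qquad W_k(y)=H_k(y)\ \text{ under (CL)}. \tag{3}$$
Primes denote right derivatives. Finally, put $\omega(y)=y+(\delta/r)\,y^{-r/\delta}$.

**Lemma 2.** *For $k\le N$, the function $W_k$ is convex and locally Lipschitz, and $W_k(y)/y$ is non-increasing. If $y_k<\infty$, then $W_k(y_k)\ge0$ and $W_k'(y_k)=0$. If $U_k(\beta)\ge0$, then $W_k\ge U_k(\beta)\,\omega$. Under (BB), every $y_k$ is finite and $y_0=1$.*

Let $I_k=[y_k,\infty)$ under (BB) and $I_k=[1,\infty)$ under (CL). The next lemma says that recruitment becomes less attractive as cash becomes scarcer.

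**Lemma 3.** *The function $G_k(y)=(W_{k+1}(y)-W_k(y))^+/y$ is non-increasing on $I_k$.*

Hence, on $I_k$, we have $W_{k+1}(y)>W_k(y)$ exactly when $y<a_k$, where $a_k=\inf\{y\in I_k:G_k(y)=0\}\le\infty$. Each step of the recursion adds at most two breakpoints, $y_k$ and $a_k$. Between breakpoints the equations are linear. Thus $W_k$ is piecewise a linear combination of $1$, $y$, $y^{-r/\delta}$ and terms $(\log y)^i\,y^{-(r+m_j)/\delta}$.

**Definition 1 (Clock policy).** The state $(S_t,Y_t,\ell_t)=(k,y,\ell)$ satisfies $y\in I_k$ and $\ell\in\partial W_k(y)$, where $\partial W_k(1)=(-\infty,W_k'(1)]$. The number $\ell$ is net debt: $\ell^+$ is owed to the servers, and $\ell^-=\max(-\ell,0)$ is cash or unused credit.

Under (BB), start at $(0,1,0)$. Under (CL), start at $(0,Y_0,-\Theta)$, where $Y_0$ is the smallest minimizer of $W_0(y)+(y-1)\Theta$. In each state, choose an admission rate $\mu$, a post-arrival debt $\tilde\ell$, a dividend rate $\nu$, and total pay $x$ as follows.

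* *Running states, $y>y_k$.* Let $\dot y=-\delta y$ and $\ell=W_k'(y)$. Set
$$\mu=m_k\mathbf 1\{y<a_k\},\qquad \tilde\ell=W_{k+1}'(y),\qquad \nu=0,\qquad x=\rho_k-\mu\tilde\ell^{\,-}.$$
* *Resting states, $y\le y_k$.* Keep $y$ and $\ell$ fixed, set $x=ck-\mu\tilde\ell^{\,+}$, and require
$$(r+\mu)\ell=R_k+\mu\tilde\ell-\nu. \tag{4}$$
 If $y=1$, take $\mu=m_k\mathbf 1\{rW_{k+1}(1)>R_k\}$ and $\tilde\ell=W_{k+1}'(1)$, and let (4) define $\nu$. If $y>1$, take $\nu=0$. Among the maximizers of $\mu\,(W_{k+1}(y)-W_k(y))$ on $[0,m_k]$, take the smallest for which (4) has a solution $\tilde\ell\in\partial W_{k+1}(y)$.

When a server joins, the state becomes $(k+1,\max\{y,y_{k+1}\},\tilde\ell)$ under (BB) and $(k+1,y,\tilde\ell)$ under (CL). Total pay is divided as in Section 5.2.

The quantity $\delta^{-1}\log Y_t$ is a clock that counts down at unit speed in running states. Under (BB), servers receive all revenue while the clock is positive, and exactly their outside option while it is zero. Entering a deficit state may wind the clock up. Under (CL), the clock is never wound up, and it is frozen while the platform holds cash.

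**Theorem 1.** *If $\beta=r$, then $J^{BB}=J^{CL}(\Theta)=\hat J$. If $\beta>r$, the following hold, with $W$ computed for the regime in question.*

*(i) The optimal values are*
$$J^{BB}=W_0(1),\qquad J^{CL}(\Theta)=\inf_{y\ge1}\big\{W_0(y)+(y-1)\Theta\big\}.$$
*Under (CL) with $\Theta=U_0(\beta)=0$, the value is zero and never opening is optimal. In all other cases the clock policy is optimal.*

*(ii) In those other cases, the clock policy recruits at full speed when $Y_t<a_k$ and does not recruit when $Y_t>a_k$. It always recruits at full speed when $R_k<0$. Its final size is almost surely*
$$S^*=\min\{k:\ rW_{k+1}(1)\le R_k\}.$$
*Under (BB), $\hat S(\beta)\le S^*\le\hat S(r)$. Under (CL), $S^*=\hat S(r)$.*

*(iii) $J^{BB}=\hat J$ if and only if $R_k\ge0$ for all $k\le\hat S$. Moreover, $J^{CL}(\Theta)=\hat J$ if and only if $\Theta\ge\Theta^*$.*

Unlike the case $\beta=r$, uninterrupted growth need not be optimal.

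**Example 1.** Consider (BB) with $r=c=1$ and $\beta=2$. Let $(\rho_1,\rho_2,\rho_3)=(0,\frac52,\frac52)$ and $\rho_k=6$ for $k\ge4$. Let $m_1=\frac{17}4$ and $m_k=1$ otherwise. Then $U_1(\beta)>0$, $U_2(\beta)=\frac14$, $W_4=\omega=y+1/y$, $y_3=\sqrt2$, and
$$W_3(y)=\frac y6+\frac1y-\frac{\sqrt2}{3y^2}\qquad(y\ge\sqrt2).$$
Since $W_3(1)=\sqrt2/2>R_2$, the final size is $S^*=4$.

For $y\ge3$, Lemma 2 gives $W_2\ge\omega/4>W_3$. On that range (2) gives $W_2=y/4+A/y$ with $A\ge\frac14$, so $W_2'(3)\le\frac29$. Since $W_2'(y_1)=\frac4{17}>\frac29$, we have $y_1>3$. The platform therefore enters size 2 with $Y>3$, pauses to repay debt, and then resumes growth. By Step 1 of Appendix A.5, every optimal policy makes this pause. $\Box$

### 5.2 Seniority-Based Compensation

For a quantity $X$ determined by the state, let $\dot X$ be its time derivative between arrivals and $\tilde X$ its value if a server joined now. Write $\mathcal AX=\dot X+\mu(\tilde X-X)$.

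Let $L=\ell^+$ and $Q=(\beta+\mu)L-\dot L$. Each server $s$ holds a share $\varphi_s$ of the debt $L$, and the first server starts with $\varphi_1=1$. At size $k\ge1$, pay
$$x_s=\psi_s\,x,\qquad\text{where}\qquad \psi_s=\frac{\varphi_sQ+c}{Q+ck}. \tag{5}$$
Shares are constant between arrivals. At an arrival, each incumbent's share becomes $\psi_s$ and the newcomer's share is zero.

**Lemma 4.** *Suppose that $L\ge0$ is bounded, and is non-increasing and uniformly Lipschitz between arrivals. Suppose that $L=\mu\tilde L=0$ at size zero, and that $x=ck+\beta L-\mathcal AL\ge0$. Then (5) satisfies (DIR), with equality when each server joins, and $x_1\ge\dots\ge x_k\ge0$.*

Under (BB), this rule needs only a common fee $x/\lambda_k\le p$ per job and assignment probabilities $\psi_s$.

## 6. Benchmark Analysis

### 6.1 The First Best at the Servers' Discount Rate

Let $V=\beta U_0(\beta)$, the first-best surplus at rate $\beta$ expressed as a constant flow.

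**Theorem 2.** *For $\beta>r$,*
$$V\ \le\ rJ^{BB}\ \le\ rJ^{CL}(0)\ \le\ V^{r/\beta}\,\bar R^{\,1-r/\beta}.$$
*Both outer bounds are asymptotically attained for every ratio $V/\bar R\in(0,1)$. More generally, if $V+\beta\Theta\le\bar R$, then*
$$r\big(J^{CL}(\Theta)+\Theta\big)\le(V+\beta\Theta)^{r/\beta}\,\bar R^{\,1-r/\beta}. \tag{6}$$

**Example 2.** Fix $\eta\in(0,1)$. Let $m_k=m$ and $c=(1-\eta)m\bar R/\beta$, with $m$ large enough that $c>\bar R$. Let $\rho_1=0$ and $\rho_k=\bar R+2c$ for $k\ge2$. Then $N=2$, $W_2=(\bar R/\beta)\omega$ and $y_1=\eta^{-\delta/\beta}$. Hence
$$V=\Big(\frac m{\beta+m}\Big)^2\eta\bar R,\qquad rJ^{BB}=\Big(\frac m{r+m}\Big)^2\eta^{r/\beta}\bar R .$$
The servers keep all revenue for $\beta^{-1}\log(1/\eta)$ time units after the second one joins. $\Box$

### 6.2 Markov Policies

Let $J^M(\Theta)$ be the best payoff of a Markov policy under (DIR) and (CL). This is the value of EC's program $\mathcal P_{\mathtt{Extension}}$. Given rates $\mu_k\in(0,m_k]$ for $k<S$ and $\mu_S=0$, put $\alpha_k=\prod_{j<k}\mu_j/(r+\mu_j)$ and
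$$Z_0=\Theta,\qquad Z_{k+1}=Z_k+\frac{\alpha_k-\alpha_{k+1}}r\Big(R_k-\delta\,\frac{Z_k^-}{\alpha_k}\Big),\quad k\le S. \tag{7}$$
In this subsection $N=\max\{k:R_k\ge0\}$ and $K=\max_{k\le N}|R_k|/r$.

**Proposition 1.** *For $\beta\ge r$, we have $J^M(\Theta)=\sup Z_{S+1}-\Theta$. The supremum is over the rates and may be restricted to $S\le N$. For $\varepsilon\in(0,1)$, a feasible Markov policy within $4\varepsilon K$ of $J^M(\Theta)$ can be computed with a number of arithmetic operations polynomial in $N$ and $1/\varepsilon$.*

In Example 2 with $\Theta=0$, recursion (7) gives $Z_3=\alpha_2(\bar R-\beta c/\mu_1)/r$. Full speed is therefore best, and
$$J^M(0)/J^{BB}=\eta^{\,1-r/\beta}\to0\quad\text{as }\eta\to0 .$$
The reason is that a Markov policy must repay its debt through a perpetuity, and impatient servers place little value on distant payments.

## 7. Conclusion

Deferred pay is a perfect substitute for outside money when servers are as patient as the platform. When they are less patient, one clock determines the optimal recruitment and repayment, and the loss from limited finance can be computed exactly.

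We have kept EC's assumptions of instantaneous service, no attrition, and commitment by the platform. We have not treated servers who are more patient than the platform, or credit limits that must hold path by path. For the Markov-restricted program our algorithm is approximate, and the complexity of solving it exactly remains open.

## Appendix A. Proofs

We use Dynkin's formula in the following form. If $X$ is bounded and uniformly Lipschitz between arrivals, $b>0$, and $\sigma$ is a stopping time, then
$$\mathbb E\int_0^\sigma e^{-bt}(bX-\mathcal AX)\,dt=X_0-\mathbb E\big[e^{-b\sigma}X_\sigma\big]. \tag{A1}$$

### A.1 Proof of Lemma 1

Applying (DIR) at $\sigma\vee\tau_s$ and summing over $s$ gives, for every stopping time $\sigma$,
$$\mathbb E\int_\sigma^\infty e^{-\beta t}\big(x(t)-cS_t\big)\,dt\ge0. \tag{A2}$$
Let $\sigma_a=\inf\{t:e^{\delta t}Y_t>a\}$. By monotonicity of $e^{\delta t}Y_t$ and Fubini's theorem,
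$$\mathbb E\int_0^\infty e^{-rt}Y_t\big(x(t)-cS_t\big)\,dt=\int_0^\infty\mathbb E\int_{\sigma_a}^\infty e^{-\beta t}\big(x(t)-cS_t\big)\,dt\,da\ge0 .$$
Since $d_t=R_{S_t}-(x(t)-cS_t)$, it follows that $\mathbb E\int_0^\infty e^{-rt}Y_td_t\,dt\le B(Y)$.

In case (i), $d_t\le Y_td_t$, which proves the claim. In case (ii), write $Y_t=1+\int_1^{Y_0}\mathbf 1\{t<\sigma'_a\}\,da$, where $\sigma_a'=\inf\{t:Y_t\le a\}$. Then (CL) gives $\mathbb E\int_0^\infty e^{-rt}Y_td_t\,dt\ge J-(Y_0-1)\Theta$. $\Box$

### A.2 Proof of Lemma 2

We need an elementary fact about scalar equations.

**(O)** *Let $du/dz=\Psi(z,u)$ for $z\ge z_0$, where $\Psi$ is continuous, Lipschitz in $u$, and non-increasing in $z$. If $\Psi(z_0,u(z_0))\le0$, then $u$ is non-increasing.*

Indeed, the constant $u(z_0)$ is a supersolution, so $u\le u(z_0)$. For $h>0$, the function $u(\cdot+h)$ is then a subsolution that starts below $u$, so it stays below $u$. We apply (O) with $z=\delta^{-1}\log y$, for which $d/dz=\delta y\,d/dy$.

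We argue by backward induction on $k$. By the induction hypothesis, $H_k$ is convex and locally Lipschitz, and $H_k(y)/y$ is non-increasing. Under (BB), $W_{k+1}$ is non-decreasing.

*Lower bound.* Write $U_k=U_k(\beta)$ and suppose $U_k\ge0$. If $U_{k+1}>U_k$, then $U_{k+1}>0$, so $k+1\le N$ and $W_{k+1}\ge U_{k+1}\omega$. Since $\omega(y)\ge y$, in every case
$$(W_{k+1}-U_k\omega)^+\ge y\,(U_{k+1}-U_k)^+ .$$
Now $r\omega+\delta y\omega'=\beta y$ and $\omega'\ge0$. With (1), this gives
$$\Phi_k(y,U_k\omega)\ge U_k(\beta y-r\omega)=\delta y\,U_k\omega'\ge0 .$$
Thus $H_k\ge U_k\omega$.

Under (BB), $U_k>0$ for $1\le k\le N$, so $H_k\to\infty$ and $y_k<\infty$. Also $H_0$ is non-decreasing, so $y_0=1$. In either regime, the bound passes from $H_k$ to $W_k$ on $[y_k,\infty)$ by comparison in (2). It passes to $[1,y_k)$ by (3) and the monotonicity of $\omega$.

If $y_k=\infty$, then $W_k=H_k$ and we are done. Assume $y_k<\infty$.

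*Monotonicity.* For $y>y_k$ we have $H_k(y_k)/y_k\ge H_k(y)/y\ge H_k(y_k)/y$, so $H_k(y_k)\ge0$. Equation (2) gives $W_k'(y_k)=0$.

On $[y_k,\infty)$ the function $H_k$ is non-decreasing, while $W_k'<0$ wherever $W_k>H_k$. So $W_k$ cannot rise above $H_k$, and therefore $W_k'\ge0$ there.

On the same interval, $u=W_k/y$ satisfies
$$du/dz=R_k+m_k\big(W_{k+1}/y-u\big)^+-\beta u, \tag{A3}$$
with initial derivative $-\delta u\le0$. By (O), $u$ is non-increasing. The same holds on $[1,y_k]$ by (3).

*Convexity.* Suppose that the $C^1$ function $W_k$ is not convex on $[y_k,\infty)$. Then it lies above one of its chords somewhere. Let $T$ be its tangent at a point $v$ where this excess is largest, and let $\kappa\ge0$ be the slope of $T$. Then $T>W_k$ at some point on each side of $v$. The function
$$\chi(y)=\Phi_k(y,T(y))-\delta y\kappa$$
is convex and vanishes at $v$. By (2), $\chi<0$ at any point where $T>W_k$ and $W_k'\le\kappa$.

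Such a point exists to the right of $v$, by the mean value theorem. One also exists to the left: a maximizer of $T-W_k$ on $[y_k,v]$ is either interior, where $W_k'=\kappa$, or equal to $y_k$, where $W_k'=0$. This contradicts the convexity of $\chi$.

Finally, $W_k$ is convex and non-increasing on $[1,y_k]$, so it is convex on $[1,\infty)$. $\Box$

### A.3 Proof of Lemma 3

Since $R_N\ge0$, we have $y_N=1$ and $W_N\ge0$, so $G_N=0$. Let $k<N$, assume the claim for $k+1$, and put $D=(W_{k+1}-W_k)/y$. By continuity, it suffices to treat three intervals.

*The interval $y\le y_k$, under (CL).* Here $m_kG_k=rW_k/y-R_k$, which is non-increasing by Lemma 2.

*The interval $y_k\le y\le y_{k+1}$.* Here $W_{k+1}$ is non-increasing and $W_k$ is non-decreasing, so $G_k$ is non-increasing.

*The interval $y\ge\bar y:=\max\{y_k,y_{k+1}\}$.* Subtracting two instances of (A3) gives
$$\delta yD'=g(y)-\beta D-m_kD^+,\qquad g=R_{k+1}-R_k+m_{k+1}G_{k+1}.$$
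The function $g$ is non-increasing by induction. We also have $yD'=W_{k+1}'-W_k'-D$.

Suppose first that $y_k\le y_{k+1}$. Then $W_{k+1}'(\bar y)=0$, so $yD'\le-D$ at $\bar y$. If $D(\bar y)\ge0$, then (O) shows that $D$ is non-increasing. If $D(\bar y)<0$, then $g(\bar y)\le rD(\bar y)<0$. In that case zero is a supersolution, and $D\le0$ throughout.

Suppose instead that $y_k>y_{k+1}$. Then $R_k<0$, since otherwise $H_k$ would be non-decreasing on $[y_{k+1},\infty)$. Because $H_k(y_k)\ge0>y_kR_k/r$, only the second term in the definition of $H_k$ is active near $y_k$. That term is differentiable there, so $R_k+m_kW_{k+1}'(y_k)=0$. At $y_k$ we obtain
$$m_kD=rW_k/y_k-R_k\ \ge\ -R_k=m_kW_{k+1}'.$$
Hence $D'(y_k)\le0$, and (O) applies. $\Box$

### A.4 Proof of Lemma 4

We have $Q\ge0$ and $x=Q+ck-\mu\tilde L$. The weights $\psi_s$ are positive, sum to one, and preserve the order of the shares. For an active server, $L_s=\varphi_sL$ satisfies
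$$\beta L_s-\mathcal AL_s=\varphi_sQ-\mu\psi_s\tilde L=\psi_s(Q+ck)-c-\mu\psi_s\tilde L=x_s-c .$$
Set $L_s=0$ before $\tau_s$; it is also zero at $\tau_s$. By (A1), the left side of (DIR) equals $\mathbb E[e^{-\beta\sigma}L_s(\sigma)]$. This is non-negative, and it vanishes for $\sigma=\tau_s$. $\Box$

### A.5 Proof of Theorem 1

The case $\beta=r$ was settled after Lemma 1, so let $\beta>r$. To treat both regimes together, set $\Theta=0$ under (BB). Under (CL), backward induction gives $W_k(1)=U_k(r)$ for $k\le N$. Under (BB), it gives $0\le W_k(1)\le U_k(r)$.

**Step 1: Upper bound.** Take any feasible policy. Let $Y_0=1$ under (BB), and let $Y_0\ge1$ be arbitrary under (CL). Until $\sigma=\tau_{N+1}$, let $Y$ move along this policy's arrivals by the rules of Definition 1.

Put $X_t=W_{S_t}(Y_t)$ before $\sigma$, and $X_t=0$ afterwards. An upward reset of $Y$ does not change $W_{k+1}(Y)$. Thus (2) and (3) give, at size $k\le N$,
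$$rX-\mathcal AX-YR_k=m_k(W_{k+1}-W_k)^+-\mu_t(W_{k+1}-W_k)\ge0. \tag{A4}$$
By (A1), $\mathbb E\int_0^\sigma e^{-rt}Y_tR_{S_t}dt\le W_0(Y_0)$.

Under (CL), freeze $Y$ after $\sigma$. Since $R_k<0$ for $k>N$, the rest of $B(Y)$ is non-positive.

Under (BB), let $Y$ decay at rate $\delta$ after $\sigma$. The rest of $B(Y)$ is then non-positive because $U_{N+1}(\beta)\le0$. That inequality and (A2) also give $\mathbb E\int_\sigma^\infty e^{-\beta t}d_t\,dt\le0$, so $d_t=0$ almost everywhere after $\sigma$.

Lemma 1 now yields, in both regimes,
$$J\le W_0(Y_0)+(Y_0-1)\Theta .$$
A policy that attains this bound must have equality in (A4) almost everywhere.

**Step 2: The clock policy is well defined.** Exclude the case of (CL) with $\Theta=U_0(\beta)=0$ until the end of Step 3. Under (CL), we have $W_0\ge U_0(\beta)\omega\ge0$, so $W_0(y)+(y-1)\Theta\to\infty$ and $Y_0$ exists. It satisfies $-\Theta\in\partial W_0(Y_0)$ and $Y_0\le y_0$. In both regimes, therefore, the initial state is resting.

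In running states $\ell\ge0$, and $\ell$ decreases continuously to zero as $y\downarrow y_k$. In resting states $\ell\le0$.

Consider a resting state with $y>1$. Then $\ell\in\partial H_k(y)$, and this set is the convex hull of the subdifferentials of the active terms of $H_k$. As $\mu$ ranges over $[0,m_k]$, the ratio $(R_k+\mu\tilde\ell)/(r+\mu)$ covers the interval between $R_k/r$ and $(R_k+m_k\tilde\ell)/(r+m_k)$. So (4) has a solution of the required kind. It has $\mu=0$ if only the first term is active, and $\mu=m_k$ if only the second is. In a tie, every $\mu$ is a maximizer.

Consider a resting state with $y=1$. Lemma 2 gives $W_{k+1}'(1)\le W_{k+1}(1)$. Hence $H_k'(1)=(R_k+\mu\tilde\ell)/(r+\mu)$, even in a tie. Since $\ell\le W_k'(1)\le H_k'(1)$, we get $\nu\ge0$. Also $\tilde\ell\le0$.

At size $N$ the policy sets $\mu=0$. All state variables are bounded, and (2) shows that $W_k'$ is locally Lipschitz on $[y_k,\infty)$. So (A1) applies to the processes below.

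**Step 3: Feasibility and value.** Write $W=W_k(y)$. In all states, $rW-\mathcal AW=yR_k$. Differentiating (2) in running states and using (4) in resting states gives, for almost every $t$,
$$\beta\ell-\mathcal A\ell=R_k\quad\text{(running)},\qquad r\ell-\mathcal A\ell=R_k-\nu\quad\text{(resting)}. \tag{A5}$$
Put $L=\ell^+$ and $C=\ell^-$. In both kinds of state, (A5) and the definition of $x$ give
$$x=ck+\beta L-\mathcal AL,\qquad d=\nu-(rC-\mathcal AC). \tag{A6}$$

We check that $x\ge0$. In a running state, (A5) and $\dot\ell\le0$ give
$$R_k+\mu\tilde\ell=(\beta+\mu)\ell-\dot\ell\ge0 .$$
So if $\tilde\ell<0$, then $\mu\tilde\ell^{\,-}\le R_k\le\rho_k$. In a resting state with $\tilde\ell>0$, we have $y>1$ and $\nu=0$. Then (4) gives $\mu\tilde\ell\le-R_k$, so $x\ge\rho_k$. In the remaining cases $x$ equals $\rho_k$ or $ck$. Since $R_0=0$, the same calculation gives $\mu\tilde L=0$ at size zero. Lemma 4 now yields (DIR).

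Under (BB), $C\equiv0$, so $d=\nu\ge0$. Under (CL), (A1) and (A6) give, for every stopping time $\sigma$,
$$\mathbb E\int_0^\sigma e^{-rt}d_t\,dt=\mathbb E\int_0^\sigma e^{-rt}\nu_t\,dt+\mathbb E[e^{-r\sigma}C_\sigma]-\Theta\ \ge\ -\Theta .$$
So the policy is feasible, and in both regimes $J=\mathbb E\int_0^\infty e^{-rt}\nu_t\,dt-\Theta$.

Let $P=W-y\ell$. A reset of $y$ occurs only when $\tilde\ell=0$, and $\nu>0$ only when $y=1$. Hence (A5) gives $r(y\ell)-\mathcal A(y\ell)=yR_k-\nu$, and so
$$rP-\mathcal AP=\nu. \tag{A7}$$
By (A1), $J=P_0-\Theta=W_0(Y_0)+(Y_0-1)\Theta$. This matches Step 1.

In the excluded case, (6) gives $J^{CL}(\Theta)\to0$ as $\Theta\downarrow0$; the proof of (6) uses only Lemma 1. Since $0\le\inf W_0\le J^{CL}(\Theta)$ for all $\Theta>0$, we get $\inf W_0=0=J^{CL}(0)$. This proves (i).

**Step 4: The growth path.** If $y<a_k$, then $\mu=m_k$ by construction. If $y>a_k$ and the state is running, then $\mu=0$. A resting state with $y>a_k$ arises only under (CL). There, monotonicity of $W_{k+1}(y)/y$ shows that $H_k(v)=vR_k/r$ for all $v\ge a_k$. So $\ell=R_k/r$, and the smallest solution of (4) is $\mu=0$.

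Along the path, $W\ge0$. Indeed, $W_0\ge0$, arrivals never lower $W$, and $W\ge W_k(y_k)\ge0$ in running states. Also $\Phi_k(y,W)\ge0$ in every state. If $R_k<0$, these two facts force $W_{k+1}(y)>W_k(y)$, so $\mu=m_k$.

Under (CL), $W_k(1)=U_k(r)$ gives $S^*=\hat S$. Under (BB), $W_k(1)\le U_k(r)$ and $S^*\le N$ give $S^*\le\hat S$. Lemma 2 and $\omega(1)=\beta/r$ give $\beta U_{S^*+1}(\beta)\le rW_{S^*+1}(1)\le R_{S^*}$ under (BB). Hence $\hat S(\beta)\le S^*$.

In both regimes $R_{S^*}\ge0$. At $k=S^*$ we therefore have $H_k(y)=yR_k/r$ and $y_k=a_k=1$, and recruitment stops.

Let $k<S^*$. Without an arrival, the state becomes resting in bounded time, so it suffices to show that $\mu>0$ in the resting states visited. This is immediate if $y=1$. Under (BB), $y_k>1$ forces $R_k<0$, so $\mu=m_k$.

Under (CL), we show that $P>0$ as long as $Y>1$. Initially $P_0=J+\Theta>0$, by Lemma 2. While the clock runs, $P$ does not decrease, by convexity. An arrival in a running state changes $P$ by $-y^2G_k'(y)$, which is non-negative by Lemma 3. In a resting state with $y>1$, (A7) reads $(r+\mu)P=\mu\tilde P$. So $P>0$ implies $\mu>0$ and $\tilde P>0$. This proves (ii).

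**Step 5: Attaining the first best.** Under (CL), $W_0(1)=\hat J$. By convexity, $J^{CL}(\Theta)=\hat J$ exactly when $W_0'(1)+\Theta\ge0$. Put $C_k=-W_k'(1)$. Then $C_{\hat S}=0$, and for $k<\hat S$,
$$C_k=\big(-H_k'(1)\big)^+=\Big(\frac{m_kC_{k+1}-R_k}{r+m_k}\Big)^+ .$$
Unrolling this recursion gives $C_0=\Theta^*$.

Under (BB), if $R_k\ge0$ for all $k\le\hat S$, then paying each server $c$ attains $\hat J$. Conversely, suppose $W_0(1)=\hat J$. Let $k<\hat S$, and assume inductively that $k\le N$ and $W_k(1)=U_k(r)$. Then
$$\frac{R_k}r<\frac{R_k+m_kU_{k+1}(r)}{r+m_k}=U_k(r)=\min H_k\le H_k(1).$$
This forces $W_{k+1}(1)\ge U_{k+1}(r)>0$. Hence $k+1\le N$ and $W_{k+1}(1)=U_{k+1}(r)$, and $1$ minimizes $H_k$. Since $W_{k+1}'(1)=0$, we obtain $0\le H_k'(1)=R_k/(r+m_k)$. Finally, $R_{\hat S}\ge0$ always holds. $\Box$

### A.6 Proof of Theorem 2

The lower bound follows from $W_0(1)\ge U_0(\beta)\omega(1)=V/r$. The middle inequality holds because (BB) implies (CL).

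For (6), apply Lemma 1(ii) with $Y_t=e^{\delta(T-t)^+}$, where $T\ge0$. Write
$$e^{-rt}Y_t=e^{\delta T}e^{-\beta t}+\mathbf 1\{t>T\}\big(e^{-rt}-e^{\delta T}e^{-\beta t}\big).$$
The second term is non-negative and has integral $e^{-rT}(1/r-1/\beta)$. Therefore
$$J+\Theta\le e^{\delta T}\,\frac{V+\beta\Theta}\beta+e^{-rT}\Big(\frac1r-\frac1\beta\Big)\bar R .$$
Choosing $e^{-\beta T}=(V+\beta\Theta)/\bar R$ gives (6). If $V+\beta\Theta=0$, let $T\to\infty$.

Example 2 attains the upper bound as $m\to\infty$. For the lower bound, take $R_1=\eta\bar R$, $R_2=\bar R$, and $\rho_k=\rho_2$ for $k\ge2$. As $m_0\to\infty$ and $m_1\to0$, both $V$ and $r\hat J$ tend to $\eta\bar R$, and $rJ^{BB}$ lies between them. $\Box$

### A.7 Proof of Proposition 1

Write $t_k=1/\mu_k$, $n_k=Z_k/\alpha_k$, and $h(n)=\min\{rn,\beta n\}$. Then (7) is equivalent to $n_0=\Theta$ and
$$n_{k+1}=n_k+t_k\big(R_k+h(n_k)\big)\quad(k<S),\qquad Z_{S+1}=\alpha_S\,\frac{R_S+h(n_S)}r. \tag{A8}$$
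Both right sides are increasing in the current value of $n$.

*The credit constraint.* Consider a Markov policy with total pay $x^{(k)}$ and cash flow $d^{(k)}$ at size $k$. Put
$$C_k=\frac1{\alpha_k}\Big(\Theta+\sum_{j<k}(\alpha_j-\alpha_{j+1})\frac{d^{(j)}}r\Big).$$
Constraint (CL) at the times $\tau_1,\dots,\tau_{S+1}=\infty$ says that $C_k\ge0$ for all $k\le S$ and $rC_S+d^{(S)}\ge0$. Since $rC-\mathcal AC+d=0$ at sizes below $S$, these conditions and (A1) imply (CL) at every stopping time.

*The reduction.* Let $L_k$ be the expected $\beta$-discounted value of $x(t)-cS_t$ from size $k$. For a feasible policy, $L_k\ge0$ by (A2). The recursions for $C$ and $L$ give
$$C_{k+1}-L_{k+1}=C_k-L_k+t_k(R_k+rC_k-\beta L_k),\qquad J+\Theta=\alpha_S\,\frac{R_S+rC_S-\beta L_S}r .$$
Since $rC_k-\beta L_k\le h(C_k-L_k)$, induction gives $C_k-L_k\le n_k$. Hence $J+\Theta\le Z_{S+1}$.

Conversely, take rates with $Z_{S+1}\ge0$. These suffice for the supremum, because $S=0$ gives $Z_1=\Theta$. Set $C_k=n_k^+$ and $L_k=n_k^-$, so that $L_0=L_1=0$. Set
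$$x^{(k)}=ck+(\beta+\mu_k)L_k-\mu_kL_{k+1},$$
omitting the last term when $k=S$. For $k<S$, (A8) gives $d^{(k)}=\mu_kC_{k+1}-(r+\mu_k)C_k$. If $L_{k+1}>0$, then $C_{k+1}=0$, so $d^{(k)}\le0$ and $x^{(k)}\ge0$. Otherwise $x^{(k)}\ge0$ directly.

Rule (5) now depends only on the size, and Lemma 4 gives (DIR). The criterion above gives (CL), and the payoff is $Z_{S+1}-\Theta$.

*Truncation.* Fix $k\le\min\{S,N\}$, and put $\Delta=(R_k-\delta n_k^-)/r$. Stopping at $k$ yields $Z^{\rm stop}=Z_k+\alpha_k\Delta$, whereas $Z_{k+1}=Z^{\rm stop}-\alpha_{k+1}\Delta$. There are three cases.

* If $\Delta\ge0$, then $Z_{k+1}\le Z^{\rm stop}$.
* If $\Delta<0$ and $Z_k<0$, then $Z_{k+1}<0$.
* Otherwise $\Delta=R_k/r<0$, so $k<N$ and $Z_{k+1}\le Z^{\rm stop}+\alpha_{k+1}K$.

The later increments in (7) sum to at most $\alpha_{k+1}K$, and to at most zero if $k=N$. Thus
$$Z_{S+1}\le(Z^{\rm stop})^++2\alpha_{k+1}K\,\mathbf 1\{k<N\}. \tag{A9}$$
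Taking $k=N$ shows that $S\le N$ suffices.

*The algorithm.* If $\Theta\ge\Theta^*$, paying each server $c$ on the first-best path is optimal. So assume $\Theta<\Theta^*\le K$, which gives $J^M(\Theta)+\Theta\le2K$.

We use a rounded dynamic program in the manner of Ibarra and Kim (1975). Let $q=1-\varepsilon/N$, and let $I$ be the least integer with $q^I\le\varepsilon(1-\varepsilon)$. Start from the single entry $n(0,0)=\Theta$. For $k<N$ and $i'\le I$, let $n(k+1,i')$ be the maximum of
$$n(k,i)+t\big(R_k+h(n(k,i))\big)$$
over existing entries $n(k,i)$ and over $1/m_k\le t\le(q^{i-i'}-1)/r$. Leave the entry undefined if there is no such pair. The expression is affine in $t$, so only the two endpoints need checking. The table takes $O(NI^2)$ operations, and $I=O(N\varepsilon^{-1}\log(1/\varepsilon))$ for $\varepsilon\le\frac12$, which we may assume.

Output the rates behind the entry that maximizes $q^i(R_k+h(n(k,i)))/r$, and stop at size $k$. This maximum is at least $\Theta\ge0$, and the rates have $\alpha_k\ge q^i$. So the output is feasible, and its terminal value in (7) is at least this maximum.

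To compare it with arbitrary rates, let $k$ be the first index with $k=N$ or $\alpha_{k+1}<\varepsilon$. Round the discount factor down to a power of $q$ at each of the first $k$ steps. By monotonicity in (A8), this leads to an entry with $n(k,i)\ge n_k$ and
$$q^i\ge q^N\alpha_k\ge(1-\varepsilon)\alpha_k\ge\varepsilon(1-\varepsilon).$$
The output therefore has terminal value at least $(1-\varepsilon)(Z^{\rm stop})^+$. By (A9) and $(Z^{\rm stop})^+\le2K$, this is at least $Z_{S+1}-4\varepsilon K$. $\Box$
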